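\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem*{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ind}{ind}

\title{Fixed Points of Rationally Fibred Knots and Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that knot Floer homology counts, with multiplicity, the fixed points of the monodromy of a rationally fibred knot in any closed oriented 3-manifold. This settles a problem of Baldwin and Sivek. The null-homologous case is due to Ni and to Ghiggini and Spano, and Baldwin and Sivek treated the duals of L-space knots in $S^1\times S^2$. We extend the count to links. We also deduce that, whenever a fibred knot exterior has two L-space fillings, the least number of fixed points of its monodromy is the Lefschetz number. The proof reduces to the null-homologous case by connected sums with cores of lens spaces, using the bypass triangle and its grading by first homology.
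\end{abstract}

\maketitle

\section{Introduction}

The monodromy $\phi$ of a fibred knot is defined only up to isotopy, and a basic measure of its complexity is the number of fixed points that no isotopy can remove. The classical source of information is the Lefschetz number $\Lambda(\phi)$, which can be read from the Alexander polynomial. Its weakness is that fixed points of opposite index cancel in it.

Floer homology avoids this cancellation. Building on work of Baldwin, Hu, and Sivek \cite{BHS}, Ni \cite{Ni} and Ghiggini and Spano \cite{GS} showed that the next-to-extremal knot Floer group of a null-homologous fibred knot computes the symplectic Floer homology of its monodromy. This is an ingredient in the proof that knot Floer homology detects the cinquefoil \cite{FRW}.

The knots that arise as duals in Dehn surgery problems, however, are seldom null-homologous. Their exteriors may still fibre, but the boundary of the fibre then runs several times along the knot. Such knots are called \emph{rationally fibred}. Baldwin and Sivek \cite{BS} recently dealt with the duals of L-space knots in $S^1\times S^2$, whose fibres are planar, and found exactly two fixed points. In \cite[Remark 1.9]{BS} they leave open the corresponding problem for rationally fibred L-space knots in lens spaces and other L-spaces, and then for arbitrary rationally fibred knots. We solve both problems here.

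Our set-up is as follows. Let $M$ be a compact, connected, oriented 3-manifold bounded by tori $T_1,\dots,T_s$, with $s\geq1$. Suppose that $M$ fibres over the circle with connected fibre $F$ and monodromy $\phi$. We assume $\chi(F)<0$, which excludes only discs and annuli. Intersection with $F$ defines a homomorphism $\deg:H_1(M)\to\Z$. On $T_i$ the fibre has $r_i$ boundary components, of slope $\lambda_i$.

A \emph{multislope} $\alpha=(\alpha_1,\dots,\alpha_s)$ is a choice of slopes $\alpha_i\neq\lambda_i$, which we orient so that
$$n_i=\deg\alpha_i=r_i\,\Delta(\alpha_i,\lambda_i)>0.$$
The cores of the Dehn filling $M(\alpha)$ form a rationally fibred link, and every such link arises in this way. We write $V(\alpha)$ for the hat version of its link Floer homology over $\F=\Z/2$. In the Alexander grading defined by $F$, the lowest non-zero summand $V_0(\alpha)$ has dimension one. We are concerned with the next summand, $V_1(\alpha)$.

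\subsection{Main Results}

Let $\phi_\alpha$ be the standard representative of $\phi$ whose suspension has closed orbits of slope $\alpha_i$ on each $T_i$. If every $n_i\geq2$, then $\phi_\alpha$ has no fixed points on $\partial F$. We write $HF(\phi_\alpha)$ for its symplectic Floer homology (see Section \ref{s:symp}).

Choose a slope $\mu_i$ with $\deg\mu_i=r_i$, and give the slope $d\mu_i+k\lambda_i$ the coordinate $k/d$. Let $\rho_i$ be the coordinate of $\alpha_i$. When $\phi$ is pseudo-Anosov and $r_i=1$, we also define:
\begin{itemize}
\item $c_i$, the coordinate of the degeneracy slope (a fractional Dehn twist coefficient);
\item $I_i$, the number of integers strictly between $\rho_i$ and $c_i$;
\item $P_i$, the number of boundary prongs on $T_i\cap F$ if $c_i\in\Z$, and $0$ otherwise.
\end{itemize}

\begin{mthm}
Let $M$ and $\alpha$ be as above.
\begin{enumerate}
\item If every $n_i\geq2$, then $\dim V_1(\alpha)=\dim HF(\phi_\alpha)$. In particular, $\phi$ is isotopic to a homeomorphism with at most $\dim V_1(\alpha)$ fixed points.
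\item Suppose that $\phi$ is pseudo-Anosov, and that there is no $i$ with $r_i=1$ and $\rho_i=c_i\in\Z$. Then
$$\dim V_1(\alpha)=\sum_x|\ind x|+\sum_{i=1}^s e_i,$$
where $x$ runs over the interior fixed points of the pseudo-Anosov representative and $e_i$ is given by the table below.
\end{enumerate}
\end{mthm}

\begin{center}
\begin{tabular}{l||c}
Boundary torus & $e_i$\\
\hline\hline
$r_i\geq2$ & $0$\\
$r_i=1$, $\rho_i\notin\Z$ & $2I_i+P_i$\\
$r_i=1$, $\rho_i\in\Z$, $\rho_i\neq c_i$ & $2I_i+P_i+1$
\end{tabular}
\end{center}

For a knot, $n_1=1$ means precisely that $F$ is an ordinary Seifert surface. So part (1) covers every rationally fibred knot not already covered by \cite{Ni,GS}. For L-space knots, the multiplicities and boundary terms disappear.

\begin{cor}\label{Lspace}
Suppose that $s=1$ and that $M$ has at least two L-space fillings. Then the least number of fixed points in the isotopy class of $\phi$ is $\Lambda(\phi)$, and
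$$0\leq\Lambda(\phi)\leq|\mathrm{Tors}\,H_1(M)|.$$
If $\phi$ is pseudo-Anosov, then its pseudo-Anosov representative has exactly $\Lambda(\phi)$ interior fixed points. Each has index $+1$, and their orbits represent distinct classes in $H_1(M)$.
\end{cor}

This contains both of the known cases. For an L-space knot in $S^3$ we have $\Lambda(\phi)=0$, and for one in $S^1\times S^2$ we have $\Lambda(\phi)=2$. In lens spaces other values occur (see Section \ref{s:examples}).

\subsection{Motivation}

Baker, Grigsby, and Hedden \cite{BGH} conjecture that every Floer simple knot in a lens space is simple. This would imply the Berge conjecture and its analogue in $S^1\times S^2$ (see \cite{BBL,GLL}). Baldwin and Sivek use their two fixed points to prove the latter for knots of order at most five. Corollary \ref{Lspace} supplies the corresponding dynamical information for every fibred Floer simple knot in a lens space.

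The idea of attaching a periodic piece to make a rational open book into an ordinary one is not ours. It appears in the work of Baker, Etnyre, and Van Horn-Morris \cite{BEV} on cabling, and it is the starting point of \cite{BS}. There, the Floer homology of the cable is computed from its Alexander polynomial, which is possible because the cable is an L-space knot. The new step here is a comparison that needs no L-space hypothesis. We attach a piece with several exceptional fibres, arranged so that the only undetermined term in an exact triangle falls in a homology class where one of the groups vanishes.

\subsection{Organisation}

Section \ref{s:prelim} collects the results we quote, and Section \ref{s:slope} determines how $V_1(\alpha)$ changes with $\alpha$. Part (1) of the Main Theorem is proved for knots in Section \ref{s:knots} and for links in Section \ref{s:links}. Part (2) and the corollary follow in Section \ref{s:count}. Section \ref{s:remarks} records what remains open.

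\section{Preliminary Work: Two Floer Homologies}\label{s:prelim}

\subsection{Sutured Floer Homology}

Put two oppositely oriented sutures of slope $\alpha_i$ on each $T_i$, and call their union $\Gamma_\alpha$. Then $V(\alpha)=SFH(M,\Gamma_\alpha)$. This group is graded by relative $\mathrm{Spin}^c$ structures, which form a torsor over $H=H_1(M)$. We write $H$ multiplicatively when it is used as a grading.

Decomposing along $F$ gives a product sutured manifold. By Juh\'asz's decomposition theorem \cite[Theorem 1.3]{J08} and adjunction inequality \cite[Section 4]{J10}, the part of $V(\alpha)$ of lowest degree is therefore one-dimensional. We identify the torsor with $H$ so that this part lies in grading $1$. Thus
$$V_j(\alpha)=\bigoplus_{\deg h=j}V(\alpha)_h,\qquad V_0(\alpha)=V(\alpha)_1=\F,\qquad V_j(\alpha)=0\ \text{ for }j<0.$$
Let $\chi(\alpha)\in\Z[H]$ be the graded Euler characteristic, with its sign chosen so that the degree zero part is $1$.

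\begin{thm}[Friedl--Juh\'asz--Rasmussen \cite{FJR}]\label{euler}
Up to multiplication by $\pm H$, we have $\chi(\alpha)=\tau(M)\prod_i(1-\alpha_i)$, where $\tau(M)$ is the Turaev torsion. Moreover, there is a $\kappa(\alpha)\in H$ such that $V(\alpha)_h\cong V(\alpha)_{\kappa(\alpha)/h}$ for all $h$.
\end{thm}

Note that $\kappa(\alpha)$ is the grading of the unique generator of highest degree.

Call two multislopes $\alpha$ and $\beta$ \emph{adjacent} if they agree except on one torus, where their slopes $a$ and $b$ are at distance one. We then write $\alpha+\beta$ for the multislope with slope $a+b$ on that torus and the common slopes elsewhere. We use Honda's bypass triangle in the following form. It comes from a mapping cone in bordered sutured Floer homology (see \cite{EVZ}), and so splits over relative $\mathrm{Spin}^c$ structures.

\begin{thm}[Bypass triangle]\label{bypass}
If $\alpha$ and $\beta$ are adjacent, then there are $g_1,g_2\in H$ such that, for every $h\in H$, the groups $V(\alpha+\beta)_h$, $V(\alpha)_{h/g_1}$, and $V(\beta)_{h/g_2}$ form an exact triangle.
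\end{thm}

We also need a gluing operation. Let $N$ be a fibred manifold with toroidal boundary and a multislope $\alpha$. Here we allow $N$ to be disconnected and to have solid torus components. Suppose that the slopes on two of its boundary tori have the same degree $n$. On each of these tori take an annular neighbourhood of one suture, meeting every fibre in $n$ arcs. Identify the two annuli by an orientation-reversing homeomorphism which commutes with the maps to $S^1$, choosing the sutures so that the signed regions match.

The result $N'$ is again fibred. The two tori merge into one, which carries the two remaining sutures, and we continue to call the multislope $\alpha$. We call this operation a \emph{sum}. In the filled manifold it is either the connected sum of two knots or the knotification of Ozsv\'ath and Szab\'o \cite{OS}. The next lemma is well known in those settings.

\begin{lem}\label{sum}
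There is an isomorphism $SFH(N,\Gamma_\alpha)\cong SFH(N',\Gamma_\alpha)$ which respects the gradings via the map $H_1(N)\to H_1(N')$.
\end{lem}

\begin{proof}
The identified annuli form a product annulus $A\subset N'$, and decomposing along $A$ returns $(N,\Gamma_\alpha)$. By \cite[Theorem 1.3]{J08} and \cite[Section 5]{J10}, the first group is the summand of the second supported in the $\mathrm{Spin}^c$ structures outer to $A$, compatibly with the map on homology.

These are the $\mathfrak s$ for which $\langle c_1(\mathfrak s,t),[A]\rangle$ equals Juh\'asz's constant $c(A,t)$. By the adjunction inequality, the second group vanishes when the pairing is smaller than this. Since $\chi(A)=0$ and $\partial A$ misses the sutures, $c(-A,t)=-c(A,t)$. The adjunction inequality for $-A$ therefore gives vanishing when the pairing is larger. So the summand is the whole group.
\end{proof}

\subsection{Symplectic Floer Homology}\label{s:symp}

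A surface mapping class has a \emph{standard form} \cite[Section 4]{CC}. This cuts the surface into fixed pieces, non-identity periodic pieces, pseudo-Anosov pieces, and annuli carrying twists or flip-twists. Twist annuli have no interior fixed points: a longer twist is subdivided by fixed annuli.

Suppose that every $n_i\geq2$. To obtain $\phi_\alpha$, we take a standard form on $F$ and twist monotonically in a collar of $\partial F$ until the orbits have slope $\alpha_i$. We take $\phi_\alpha$ to be a rigid rotation near $\partial F$.

Cotton-Clay \cite[Theorem 4.16]{CC} expresses the symplectic Floer homology of a standard form as a sum of terms indexed by its invariant pieces (see also \cite[Section 3]{Ni}). The group $HF(\phi_\alpha)$ is the sum of these terms over the pieces of $F$. We need the following features of the formula.

\begin{thm}[Cotton-Clay]\label{CC}\leavevmode
\begin{enumerate}
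\item A non-identity periodic piece contributes one dimension for each of its fixed points, and a twist annulus contributes nothing.
\item The term of a fixed piece depends only on that piece, on the signs of the adjacent twists, and on the prongs of the adjacent pseudo-Anosov pieces.
\item An interior fixed point $x$ of a pseudo-Anosov piece contributes $|\ind x|$.
\item A fixed annulus between two twists of the same sign contributes $2$. A fixed annulus between a twist and an unrotated pseudo-Anosov boundary with $P$ prongs contributes $P$.
\item The group splits over Nielsen classes, and the Euler characteristic of each summand is the index of its class.
\end{enumerate}
\end{thm}

The link between the two theories is the following result. It is Ni's computation \cite{Ni}, in the form used in the proof of \cite[Proposition 3.4]{BS}; see also \cite{GS}. The case of negative twisting follows from the positive one by reversing orientation.

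\begin{thm}[Ni, Ghiggini--Spano]\label{NGS}
Let $J$ be a null-homologous fibred knot in a closed oriented 3-manifold $Z$, with fibre $S$ of genus $g$. Let $\psi$ be the standard form of its monodromy. Suppose that $\psi$ is periodic on the piece containing $\partial S$, with fractional Dehn twist coefficient $\pm1/n$ for some $n\geq2$. Then
$$\dim\widehat{HFK}(Z,J,[S],1-g)=\dim HF(\psi)+1.$$
\end{thm}

\section{Changing the Slope}\label{s:slope}

We first identify the grading shifts in Theorem \ref{bypass}. Shifts of this kind are familiar, but Euler characteristics give a quick derivation in our normalisation.

\begin{prop}\label{triangle}
Let $\alpha$ and $\beta$ be adjacent, with differing slopes $a$ and $b$. For every $h\in H$, the three numbers
$$\dim V(\alpha+\beta)_h,\qquad\dim V(\alpha)_h,\qquad\dim V(\beta)_{h/a}$$
have even sum, and each is at most the sum of the other two.
\end{prop}

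\begin{proof}
We work in $\F[H]$. By Theorem \ref{euler},
\begin{equation}\label{chis}
(1+b)\chi(\alpha)=(1+a)\chi(\beta),\qquad(1+ab)\chi(\alpha)=(1+a)\chi(\alpha+\beta).
\end{equation}
Indeed, the two sides of each equation agree up to a factor in $H$, and both have lowest-degree part $1$.

Theorem \ref{bypass} gives $\chi(\alpha+\beta)=g_1\chi(\alpha)+g_2\chi(\beta)$. Multiply this by $1+a$ and apply \eqref{chis}. Since $\chi(\alpha)$ has lowest-degree part $1$, it is not a zero divisor, and we may cancel it to obtain
$$1+ab=g_1+g_1a+g_2+g_2b.$$
One of the first two terms on the right must cancel one of the last two. The two survivors must differ in degree by $\deg a+\deg b$. As both of these degrees are positive, this leaves only
$$(g_1,g_2)=(1,a)\qquad\text{or}\qquad(g_1,g_2)=(b,1).$$

In the first case the proposition follows from exactness. In the second, the conclusion holds for the groups $V(\alpha+\beta)_h$, $V(\alpha)_{h/b}$, and $V(\beta)_h$. The highest-degree terms of \eqref{chis} show that
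$$\kappa(\alpha+\beta)=b\,\kappa(\alpha)=a\,\kappa(\beta).$$
Replace $h$ by $\kappa(\alpha+\beta)/h$ and apply the symmetry of Theorem \ref{euler}. The three groups become $V(\alpha+\beta)_h$, $V(\alpha)_h$, and $V(\beta)_{h/a}$, as required.
\end{proof}

\begin{cor}\label{step}
In the same situation, let $\deg h=1$. If $h\neq a$, then $V(\alpha+\beta)_h$ and $V(\alpha)_h$ have the same dimension. If $h=a$, their dimensions differ by exactly one.
\end{cor}

\begin{proof}
We have $\deg(h/a)\leq0$. So $V(\beta)_{h/a}$ is zero unless $h=a$, in which case it is $\F$.
\end{proof}

We now group the slopes of degree at least two on $T_i$ into \emph{chambers}. If $r_i\geq2$, all slopes other than $\lambda_i$ form one chamber. If $r_i=1$, a chamber consists of the slopes whose coordinates lie in an interval $(j,j+1)$ with $j\in\Z$.

\begin{lem}\label{chamber}
Suppose that every $n_i\geq2$. Then $\dim V_1(\alpha)$ and $\dim HF(\phi_\alpha)$ depend only on the chambers containing the $\alpha_i$.
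\end{lem}

\begin{proof}
We vary one slope at a time. A slope with denominator $d\geq2$ is the sum of its two Farey parents, which are at distance one and have smaller denominators. By Corollary \ref{step}, replacing a slope by a parent of degree at least two does not change $\dim V_1$.

If $r_i\geq2$, every parent has degree at least two, so we can reduce to an integer coordinate. Consecutive integers are the parents of their midpoint, so they give the same dimension. If $r_i=1$ and $d\geq3$, then some parent has denominator at least two and lies in the same chamber. We can therefore reduce to the midpoint of the chamber. This proves the claim for $V_1$.

Changing $\alpha_i$ alters $\phi_\alpha$ only in the collar of $F\cap T_i$. If $r_i\geq2$, the components of this collar are permuted cyclically and contain no fixed points. If $r_i=1$, moving within a chamber creates or destroys no fixed annulus, and changes the sign of no twist adjacent to a fixed piece. The claim for $HF$ follows from Theorem \ref{CC}.
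\end{proof}

\section{The Case of Knots}\label{s:knots}

Throughout this section $s=1$ and $n=\deg\alpha\geq2$. We prove the following.

\begin{thm}\label{knots}
We have $\dim V_1(\alpha)=\dim HF(\phi_\alpha)$.
\end{thm}

The plan is to build a null-homologous fibred knot from $M$ and to compute both sides of Theorem \ref{NGS} for it.

\subsection{The Construction}

Let $\ell\subset\partial M$ be a curve with $\alpha\cdot\ell=1$. Choose an integer $k$ such that
\begin{equation}\label{k}
k\geq2\qquad\text{and}\qquad\deg\ell+k\equiv1\pmod n.
\end{equation}
Take solid tori $U_1,\dots,U_k$, each fibred by meridian discs, and let $u_j$ be the core of $U_j$, oriented to have degree one. On $\partial U_j$ take a slope $\alpha^j$ which winds $n$ times along the core and once meridionally. We choose the direction of the meridional winding so that a curve $\ell^j$ with $\alpha^j\cdot\ell^j=1$ is homologous to $u_j$ in $U_j$. Thus $U_j$ is the exterior of a core of a lens space of order $n$.

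Let $M'$ be the sum of $M$ with $U_1,\dots,U_k$. It has one boundary torus. Its fibre $F'$ is connected, and consists of $F$ together with $k$ discs, joined along $nk$ arcs. By Mayer--Vietoris,
$$H_1(M')=\bigl(H_1(M)\oplus\Z u_1\oplus\dots\oplus\Z u_k\bigr)\big/\langle\alpha-nu_1,\dots,\alpha-nu_k\rangle.$$
Killing $H_1(M)$ therefore defines a homomorphism
$$\pi:H_1(M')\longrightarrow(\Z/n)^k$$
which sends $u_j$ to the $j$th standard generator.

Concatenating $\ell,\ell^1,\dots,\ell^k$ gives a curve on $\partial M'$ that meets $\alpha$ once. Its degree is congruent to $\deg\ell+k$ modulo $n$. By \eqref{k}, we may add a multiple of $\alpha$ to obtain a slope $m$ with
\begin{equation}\label{m}
\Delta(m,\alpha)=1,\qquad\deg m=1,\qquad\pi(m)=(1,\dots,1).
\end{equation}
Since $\deg m=1$, the boundary of $F'$ is connected. The core $J$ of the filling $M'(m)$ is then a null-homologous fibred knot with fibre $F'$. We write $V'$ for the groups associated with $M'$, so that $V'_1(m)$ is the left-hand group in Theorem \ref{NGS}.

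\subsection{The Knot Floer Homology of $J$}

\begin{lem}\label{HFKJ}
We have $\dim V'_1(m)=\dim V_1(\alpha)+k+1$.
\end{lem}

\begin{proof}
The sutured Floer homology of $U_j$ has dimension $n$, with one generator in each of the gradings $1,u_j,\dots,u_j^{n-1}$. Since $n\geq2$, Lemma \ref{sum} gives
$$V'_1(\alpha)\cong V_1(\alpha)\oplus\F^k.$$
The first summand lies in gradings from $H_1(M)$, and the second in the gradings $u_1,\dots,u_k$.

The map $\pi$ sends each of these gradings to zero or to a standard generator. Since $k\geq2$, the element $\pi(m)=(1,\dots,1)$ is neither. Hence
\begin{equation}\label{vanish}
V'(\alpha)_m=0.
\end{equation}

Now $\alpha$ is the sum of the slopes $m$ and $\alpha-m$. These are at distance one, and have degrees $1$ and $n-1>0$. By Corollary \ref{step}, the groups $V'(m)$ and $V'(\alpha)$ have equal dimension in every grading of degree one other than $m$. In grading $m$ their dimensions differ by one, so \eqref{vanish} forces $\dim V'(m)_m=1$. Summing over the gradings of degree one proves the lemma.
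\end{proof}

\subsection{The Proof of Theorem \ref{knots}}

\begin{proof}[Proof of Theorem \ref{knots}]
Give $U_j$ the periodic flow whose regular orbits have slope $\alpha^j$. Its return map is a rotation of order $n$ of the meridian disc. We can make the identifications in the sum respect these flows and the suspension of $\phi_\alpha$. The return map $\psi$ on $F'$ is then $\phi_\alpha$ on $F$ and a rotation on each disc.

Let $S_0$ be the union of the discs with a thin collar of $\partial F$ in $F$. This is a connected invariant subsurface containing $\partial F'$, on which $\psi$ is periodic of order $n$. The fixed points in $S_0$ are the $k$ centres of the discs. So a standard form for $\psi$ consists of that of $\phi_\alpha$ together with this periodic piece. If the adjacent pieces of $F$ are periodic, and no twist separates them from $S_0$, we merge them with $S_0$. In either case Theorem \ref{CC} gives
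$$\dim HF(\psi)=\dim HF(\phi_\alpha)+k.$$

The orbits on $\partial M'$ have slope $\alpha$. By \eqref{m}, we have $\alpha=nm\pm[\partial F']$, so the fractional Dehn twist coefficient of $J$ is $\pm1/n$. Theorem \ref{NGS} now yields
$$\dim V'_1(m)=\dim HF(\phi_\alpha)+k+1,$$
and comparison with Lemma \ref{HFKJ} completes the proof.
\end{proof}

\section{The Case of Links}\label{s:links}

\begin{proof}[Proof of part (1) of the Main Theorem]
Let $n\geq2$ be a common multiple of the $r_i$. Every chamber contains a slope of degree $n$. If $r_i\geq2$, take the slope with coordinate $r_i/n$; if $r_i=1$, take the one with coordinate $j+1/n$. By Lemma \ref{chamber}, we may therefore assume that every $n_i$ equals $n$.

Perform $s-1$ sums to merge the boundary tori of $M$ into one. The resulting manifold $M_1$ has a connected fibre, and its slope has degree $n$. By Lemma \ref{sum}, the dimension of $V_1$ is unchanged.

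The new monodromy agrees with $\phi_\alpha$ away from a neighbourhood of $\partial F$. On that neighbourhood, after the identifications, it is periodic and has no fixed points. By Theorem \ref{CC}, the dimension of $HF$ is also unchanged. Theorem \ref{knots}, applied to $M_1$, now gives
$$\dim V_1(\alpha)=\dim HF(\phi_\alpha).$$

By Theorem \ref{CC}(5), this dimension is at least the number of Nielsen classes of non-zero index. An orientation-preserving homeomorphism of a compact oriented surface is isotopic to one with exactly that many fixed points, by the theorem of Jiang and Guo \cite{JG}. This proves the last assertion of part (1).
\end{proof}

\section{Counting the Fixed Points}\label{s:count}

\subsection{Pseudo-Anosov Monodromy}

\begin{proof}[Proof of part (2) of the Main Theorem]
We induct on the number of $i$ with $n_i=1$.

If there are none, we apply part (1) and Theorem \ref{CC}. The interior fixed points contribute $\sum|\ind x|$, and a torus with $r_i\geq2$ contributes nothing. If $r_i=1$, the rotation in the collar runs monotonically from $c_i$ to $\rho_i$. Each integer strictly between these gives a fixed annulus between twists of the same sign, contributing $2$. If $c_i\in\Z$, one further fixed annulus contributes $P_i$. The total is the stated formula.

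Now suppose that $n_i=1$, so that $r_i=1$ and $\rho_i\in\Z$. By hypothesis $\rho_i\neq c_i$. Let $\alpha^\pm$ be obtained from $\alpha$ by replacing the coordinate $\rho_i$ with $\rho_i\pm\frac12$. The new slope is the sum of $\alpha_i$ and $\alpha_i\pm\lambda_i$, so Corollary \ref{step} shows that
$$|\dim V_1(\alpha^\pm)-\dim V_1(\alpha)|=1.$$
The formula holds for $\alpha^\pm$ by induction. Its $i$th term is $2I_i+P_i$ for the one on the same side of $\rho_i$ as $c_i$, and $2I_i+P_i+2$ for the other. The remaining terms are unchanged. So the two dimensions differ by two, and $\dim V_1(\alpha)$ is their mean. This gives the term $2I_i+P_i+1$, as claimed.
\end{proof}

An interior fixed point has index $+1$ if its prongs are rotated, and index $1-p$ if it has $p\geq2$ unrotated prongs. When every $r_i\geq2$, the indices sum to $\Lambda(\phi)$. In that case the number of rotated fixed points is exactly
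$$\tfrac12\bigl(\dim V_1(\alpha)+\Lambda(\phi)\bigr).$$

\subsection{The Proof of Corollary \ref{Lspace}}

\begin{proof}[Proof of Corollary \ref{Lspace}]
By Rasmussen and Rasmussen \cite{RR}, the L-space slopes of $M$ contain an open interval of slopes $\alpha$ for which the core of $M(\alpha)$ is Floer simple. Choose such an $\alpha$ with $\deg\alpha\geq2$. Then $V(\alpha)$ has one generator for each $\mathrm{Spin}^c$ structure on $M(\alpha)$. These generators survive to $\widehat{HF}(M(\alpha))$, so they all have the same parity. Hence every coefficient of $\chi(\alpha)$ is $0$ or $1$, and equals the dimension of the corresponding summand.

The torsion of a mapping torus is its twisted Lefschetz zeta function (see Fried \cite{Fried}). Thus
$$\tau(M)=1+\sum_y\ind(y)[\gamma_y]+\text{terms of higher degree},$$
where $y$ runs over the Nielsen classes of $\phi_\alpha$ and $[\gamma_y]\in H$ is the class of an orbit in $y$. Since $\deg\alpha\geq2$, the displayed sum is also the degree one part of $\chi(\alpha)=(1-\alpha)\tau(M)$. Adding its coefficients and using the Main Theorem, we find
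\begin{equation}\label{sharp}
\dim HF(\phi_\alpha)=\dim V_1(\alpha)=\Lambda(\phi).
\end{equation}
As $b_1(M)=1$, there are $|\mathrm{Tors}\,H|$ classes of degree one. This gives the bounds on $\Lambda(\phi)$.

By Theorem \ref{CC}(5) and \eqref{sharp},
$$\sum_y|\ind y|\leq\Lambda(\phi)=\sum_y\ind y,$$
so no Nielsen class has negative index. Since $\chi(F)<0$, no class has index greater than one \cite{JG}. There are therefore exactly $\Lambda(\phi)$ classes of non-zero index. By \cite{JG} again, this is the least number of fixed points.

Finally, suppose that $\phi$ is pseudo-Anosov. Its Lefschetz number is at most $\sum_x\ind x$, since the boundary has index $0$ or $-P_1$. Part (2) of the Main Theorem and \eqref{sharp} give
$$\sum_x|\ind x|+e_1=\Lambda(\phi)\leq\sum_x\ind x.$$
Thus $e_1=0$, and every interior fixed point has index $+1$. The degree one part of $\chi(\alpha)$ is then $\sum_x[\gamma_x]$. Its coefficients are at most one, so the classes $[\gamma_x]$ are distinct.
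\end{proof}

\subsection{Examples}\label{s:examples}

To see the boundary terms, let $M$ be the exterior of the figure-eight knot. Here $r_1=1$, $c_1=0$, and $P_1=2$, and there are no interior fixed points. The slope $p/q$ has coordinate $q/p$. The Main Theorem gives $\dim V_1=2$, $3$, and $5$ for the duals of $2$-, $1$-, and $\frac12$-surgery respectively. Only the first of these duals is not null-homologous.

For Floer simple knots in lens spaces the count is a finite calculation. Let $K$ be such a knot, homologous to the simple knot $K(p,q,k)$ with $0<k<p$, and put $d=\gcd(p,k)$. Define $a_0=0$ and
$$a_{j+1}=\begin{cases}a_j+(p-k)/d&\text{if }jq\bmod p\in\{0,\dots,k-1\},\\a_j-k/d&\text{otherwise.}\end{cases}$$
Up to a shift and an overall sign, $a_0,\dots,a_{p-1}$ are the Alexander gradings of the simple knot \cite{Ras}. They are also those of $K$, by Ni and Wu \cite{NW}. If $K$ is fibred with $\chi(F)<0$, the least number of fixed points of its monodromy is therefore
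$$\#\{0\leq j<p: a_j=1+\min_i a_i\}.$$

For $(p,q,k)=(10,3,5)$ the sequence is
$$0,\ 1,\ 2,\ 1,\ 0,\ 1,\ 0,\ -1,\ 0,\ 1.$$
The minimum occurs once, so $K$ is fibred, and the next value occurs four times. Hence the monodromy of every Floer simple knot in this class has four essential fixed points.

\section{Further Remarks}\label{s:remarks}

Two limitations should be recorded. First, part (2) omits boundary tori with $r_i=1$ and $\rho_i=c_i\in\Z$. For knots this is a null-homologous case, treated in \cite{Ni,GS}. For links, the two neighbouring chambers give equal dimensions, so our argument determines $\dim V_1$ only up to one for each such component.

Second, outside the setting of Corollary \ref{Lspace}, fixed points are counted with multiplicity. The formula does not distinguish an unrotated $p$-pronged singularity from $p-1$ regular fixed points of index $-1$.

Orbits of higher period are a different matter. The isomorphism of Colin, Ghiggini, and Honda \cite{CGH} between sutured Floer and embedded contact homology suggests that $V_j(\alpha)$ is generated by collections of orbits of total period $j$. For $j\geq2$, however, we know of no analogue of Theorem \ref{CC} to control the differential. In particular, we do not know whether a fibred Floer simple knot in a lens space must have as many orbits of period two as the simple knot in its class, as the conjecture of Baker, Grigsby, and Hedden predicts.

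\end{document}
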